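# Sharp robustness of the Erdős–Ko–Rado theorem for Sym(n), Alt(n) and PGL(2,q)

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $G$ be a 2-transitive group of degree $n$ and put $m=|G|/n$. A *star* is a set $G_{i\to j}=\{g\in G:g(i)=j\}$; it has size $m$. Let $\mathrm{Der}$ be the set of derangements in $G$. Put
$$D_{i\to j}=\mathrm{Der}\cap G_{i\to j},\qquad D[I]=\bigcup_{i,j\in I,\ i\ne j}D_{i\to j}.$$
We call $D[I]$ *canonical* when $|I|=2$.

Throughout, $D\subseteq \mathrm{Der}$ is inverse-closed, $\ell(D)$ is its number of *labels* $\{d,d^{-1}\}$, and
$$\alpha(D)=\alpha\big(\mathrm{Cay}(G,\mathrm{Der}\setminus D)\big).$$
A set $A$ is independent in this graph exactly when $A^{-1}A\cap\mathrm{Der}\subseteq D$. If $D\supseteq D[I]$, then $\bigcup_{i\in I}G_{i\to k}$ is independent, so $\alpha(D)\ge |I|m$. Let $\mathbf d_G$ be the number of labels in a canonical set.

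Gunderson, Meagher, Morris, Pantangi and Shirazi [1] call $G$ *EKR robust* if $\alpha(D)=m$ whenever $\ell(D)<\mathbf d_G$. They call it *strict EKR robust* if $\alpha(D)=m$ whenever $D$ contains no canonical set.

### Previous results

The paper [1] proves the following.

* $\mathrm{PGL}(2,q)$, acting on $n=q+1$ points, is EKR robust, with $\mathbf d_G=|D_{i\to j}|=q(q-1)/2$.
* For $\mathrm{Sym}(p)$ with $p$ an odd prime, $\alpha(D)>m$ requires $\ell(D)\ge(p-2)!$. This is smaller than $\mathbf d_G$ by a factor of about $p/e$.
* $\mathrm{Sym}(3)$ and $\mathrm{Sym}(4)$ are EKR robust, and $\mathrm{Sym}(5)$ is not.

It asks whether $\mathrm{Sym}(n)$ and $\mathrm{Alt}(n)$ are EKR robust for large $n$, and conjectures that $\mathrm{PGL}(2,q)$ is strict EKR robust. I know of no later progress on these problems, although I could not search the literature.

Related results are the stability theorems of Ellis for $\mathrm{Sym}(n)$ and Plaza for $\mathrm{PGL}(2,q)$, and the random edge-deletion theorem of the authors of [1]. Those concern sets spanning few edges of the derangement graph. Here, a positive proportion of the pairs in $A$ may be edges of that graph.

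### New results

Let $G$ be $\mathrm{Sym}(n)$, $\mathrm{Alt}(n)$ or $\mathrm{PGL}(2,q)$ in its natural action. Put $\delta=1/e$ in the first two cases and $\delta=1/2$ in the third.

**Theorem 1.** *For every $\varepsilon>0$ and all sufficiently large $n$, the following hold.*

*(a) If $\ell(D)\le(1+\delta-\varepsilon)\mathbf d_G$, then $\alpha(D)=2m$ if $D$ contains a canonical set, and $\alpha(D)=m$ otherwise.*

*(b) There is a set $D$ containing no canonical set, with $\ell(D)\le(1+\delta+\varepsilon)\mathbf d_G$ and $\alpha(D)>m$.*

In particular, **$\mathrm{Sym}(n)$ and $\mathrm{Alt}(n)$ are EKR robust for all large $n$**, answering both questions of [1]. In all three families, for large $n$, the canonical sets are the only sets of at most $\mathbf d_G$ labels whose deletion increases the independence number. For $\mathrm{PGL}(2,q)$ with $q$ large, the theorem of [1] extends from $\mathbf d_G$ labels to $(3/2-\varepsilon)\mathbf d_G$ labels, with canonical sets as the only obstruction. The constant $3/2$ is best possible.

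We also identify the cheapest way to exceed any fixed multiple of $m$.

**Theorem 2.** *Fix $t\ge2$ and let $n$ be sufficiently large. If $\ell(D)\le\binom{t+1}2\mathbf d_G$, then $\alpha(D)>tm$ if and only if $D\supseteq D[I]$ for some $I$ with $|I|=t+1$.*

Each such $D[I]$ satisfies the bound on $\ell$. Hence every $D$ with $\alpha(D)>tm$ and the fewest possible labels has this form.

The conjecture of [1], as stated, places no bound on $\ell(D)$. We settle it for every $q$.

**Theorem 3.** *$\mathrm{PGL}(2,q)$ is strict EKR robust if and only if $q=2$.*

Thus the conjecture is false, and Theorem 1 gives the asymptotically exact range in which its conclusion holds. The lower bounds on $n$ in Theorems 1 and 2 are not made explicit. The example $\mathrm{Sym}(5)$ shows that Theorem 1 needs some such bound.

### Results used

Besides Fourier analysis on finite groups, we use the following.

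**(F1) Character degrees** (see Rasala [2]). For large $n$, every irreducible representation of $\mathrm{Alt}(n)$ other than the trivial one and the standard one, of degree $n-1$, has degree $\Omega(n^2)$.

**(F2) Carlen–Lieb–Loss [3].** For functions $f_i:[n]\to[0,\infty)$,
$$\mathbb E_{\sigma\in\mathrm{Sym}(n)}\prod_i f_i(\sigma(i))\le\prod_i\big(\mathbb E_j f_i(j)^2\big)^{1/2}.$$

**(F3) Balog–Szemerédi–Gowers, in Tao's form [4, §5].** Suppose a finite subset $B$ of a group has at least $c|B|^3$ solutions of $a^{-1}b=a'^{-1}b'$. Then there are a symmetric set $\Lambda$ and an element $y$ with $|\Lambda^6|=O_c(|B|)$ and $|B\cap\Lambda y|=\Omega_c(|B|)$.

**(F4) The product theorem** (Helfgott, Dinai, Breuillard–Green–Tao, Pyber–Szabó; see [5]). There are absolute $c,\eta>0$ such that every generating set $Y$ of $L=\mathrm{PSL}(2,q)$, $q\ge4$, satisfies $Y^3=L$ or $|Y^3|\ge c|Y|^{1+\eta}$. Also, by Dickson's classification, a proper subgroup of $L$ fixing no point has order $O(q^{3/2})$.

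**(F5) Weil's bounds.** For odd $q$, the quadratic character sum of a polynomial of bounded degree is $O(\sqrt q)$, unless the polynomial is a constant times a square. For even $q$, we have $\sum_b(-1)^{\mathrm{Tr}f(b)}=O(\sqrt q)$ for a nonconstant rational function $f$ of bounded degree with only simple poles, where the sum omits the poles.

The use of large representation degrees follows Gowers's work on quasirandom groups. Isolating the standard representation and applying (F2) follows Eberhard's work on product mixing in $\mathrm{Alt}(n)$. The third-moment idea in Section 3 comes from Ellis, Filmus and Friedgut, and was used for $\mathrm{PGL}(2,q)$ by Plaza.

## 2. Local estimates

All asymptotics are as $n\to\infty$. "Adjacent" and the neighbourhood $N(g)$ always refer to the full graph $\mathrm{Cay}(G,\mathrm{Der})$. Left and right multiplications are automorphisms of this graph.

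For a point stabiliser $H=G_k$, define a normal subgroup $U$ as follows. In the symmetric and alternating cases, $U=H\cap\mathrm{Alt}(n)$. In the projective case, $U$ is the translation subgroup of $H\cong\mathrm{AGL}(1,q)$. In each case $H/U$ is abelian, and for large $n$,
$$\text{every irreducible representation of $H$ nontrivial on $U$ has degree at least }n-2. \tag{1}$$
This follows from (F1) and the fact that the only nonlinear irreducible representation of $\mathrm{AGL}(1,q)$ has degree $q-1$.

The *cells* of a star $G_{i\to k}$ are the cosets $Ua$ contained in it.

**Lemma 4.** *The following hold uniformly over stars $T$ and elements $g,g'\in G\setminus T$.*

*(a) The element $g$ is adjacent to a proportion $\delta+o(1)$ of each cell of $T$.*

*(b) If $g,g'$ agree in at most $\sqrt n$ points, then $|N(g)\cap N(g')\cap T|=(\delta^2+o(1))m$.*

*Proof.* First let $G$ be symmetric or alternating, and let $T=G_{i\to k}$. Put $s=1$ in (a) and $s=2$ in (b). Take the positions $(v,g(v))$, together with $(v,g'(v))$ in (b). The position $(i,k)$ is not among them, so no element of $T$ uses any of those in row $i$ or column $k$. Discarding these leaves $sn-O(\sqrt n)$ positions, at most two in each row and column.

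Let $Z$ count the remaining positions used by a uniform element of a given cell. For fixed $p$, any $p$ of them in distinct rows and columns are all used with probability $1/((n-1)\cdots(n-p))$. So the $p$th factorial moment of $Z$ tends to $s^p$. The Bonferroni inequalities give $\Pr(Z=0)\to e^{-s}$, uniformly.

Now let $G=\mathrm{PGL}(2,q)$. Multiplying on both sides, we may assume $T=\{x\mapsto ax+b\}$. A cell is obtained by fixing $a$. Write $g(x)=u+v/(x-p)$ with $v\neq0$, and put $\tau=ap-u$. Substituting $z=x-p$ shows that $ax+b$ is adjacent to $g$ exactly when
$$az^2+(b+\tau)z-v$$
has no root in $\mathbb F_q$. For odd $q$, this says that $(b+\tau)^2+4av$ is a nonsquare. For even $q$, it says that $b+\tau\ne0$ and $\mathrm{Tr}\big(\sqrt{av}/(b+\tau)\big)=1$. Summing over $b$ and using (F5) proves (a).

If $g'\ne g$, then $(\tau,v)\ne(\tau',v')$ for all but at most one $a$. For these $a$ and odd $q$, the two monic squarefree quadratics in $b$ are distinct, so their product is not a constant times a square. For even $q$, the sum of the two rational functions is nonconstant and has only simple poles. By (F5), both adjacency conditions hold for $q/4+O(\sqrt q)$ values of $b$. This proves (b). ∎

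By 2-transitivity, distinct stars share at most $m/(n-1)$ elements. Taking $g=1$ in Lemma 4(a) therefore gives
$$|D_{i\to j}|=(\delta+o(1))m,\qquad \mathbf d_G=(\delta+o(1))m .$$
For $i\ne j$ define
$$y_{ij}=y_{ji}=\frac{|D\cap G_{i\to j}|}{\delta m}\le1+o(1).$$
Since $|D|\le2\ell(D)$, any bounded collection $P$ of unordered pairs satisfies
$$\sum_{\{i,j\}\in P}y_{ij}\le\frac{\ell(D)}{\delta m}+o(1). \tag{2}$$

## 3. Finding a heavy star

**Lemma 5.** *If $|A|\ge m$ and $|A^{-1}A\cap\mathrm{Der}|=O(m)$, then some star contains $\Omega(m)$ elements of $A$.*

*Proof.* Suppose instead that, along some sequence, every star contains $o(m)$ elements of $A$. For a set $B$ chosen below, write
$$M_{ij}=\Pr_{b\in B}(b(i)=j),\qquad X_{ij}=M_{ij}-\frac1n,\qquad w=\sum_{i,j}X_{ij}^2 .$$
In both cases $B$ will satisfy $\max M_{ij}=o(1)$ and $|B^{-1}B\cap \mathrm{Der}|=O(m)$.

**Symmetric and alternating groups.** Let $B\subseteq L=\mathrm{Alt}(n)$ be a left translate of the larger parity class of $A$. Then $|B|\ge|L|/n$.

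We first show that $w=o(1)$. Apply (F2) with $f_i(j)=\sqrt{nM_{ij}}$, so that its right side is $1$. Restricting the left side to $B$ and using Jensen's inequality gives
$$\sum_{i,j}M_{ij}\log(nM_{ij})\le2\log(n!/|B|)\le2\log(2n).$$
The left side equals $\sum\phi(M_{ij})$, where $\phi(z)=z\log(nz)-z+1/n$. By Taylor's theorem,
$$\phi(z)\ge\frac{(z-1/n)^2}{2\max(z,1/n)}\ge 0 .$$
So the entries $M_{ij}\le n^{-1/2}$ contribute $O(n^{-1/2}\log n)$ to $w$. A larger entry $z$ satisfies $\phi(z)\ge z(\frac12\log n-1)$. Hence the larger entries have sum $O(1)$ and contribute $O(\max M_{ij})$ to $w$. Thus $w=o(1)$.

For $S\subseteq L$ and an irreducible unitary representation $\rho$ of degree $d_\rho$, put
$$F_\rho=\mathbb E_{b\in B}\rho(b),\qquad \widehat S(\rho)=\frac1{|L|}\sum_{s\in S}\rho(s).$$
Fourier inversion and Plancherel's formula give
$$\Pr_{a,b\in B}(a^{-1}b\in S)=\sum_\rho d_\rho\,\mathrm{tr}\big(F_\rho^*F_\rho\widehat S(\rho)^*\big),\qquad \sum_\rho d_\rho\|F_\rho\|_{HS}^2=\frac{|L|}{|B|}\le n .$$
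Since $\|F_{\rm std}\|_{HS}^2=w$, we obtain
$$\Big|\Pr(a^{-1}b\in S)-\frac{|S|}{|L|}\Big|\le nw\|\widehat S({\rm std})\|_{op}+n\max_{\rho\ne1,{\rm std}}\|\widehat S(\rho)\|_{op}. \tag{3}$$

First take $S=B^{-1}B\cap\mathrm{Der}$. It has density $O(1/n)$, so Plancherel gives $\|\widehat S(\rho)\|_{op}=O((nd_\rho)^{-1/2})$. By (3) and (F1), the probability that $a^{-1}b$ is a derangement is $o(1)$.

Next take $S=L\cap\mathrm{Der}$. It is conjugation-invariant, so $\widehat S(\rho)$ is scalar, and Plancherel gives $\|\widehat S(\rho)\|_{op}\le1/d_\rho$. Now (3) shows that the same probability is $1/e+o(1)$. This is a contradiction.

**Projective groups.** Choose $B\subseteq A$ of size $m$, and put $f(g)=\sum_iX_{i,g(i)}$. Then $f\ge-1$, and the mean of $f$ on $B$ is $w$. Since $G$ is 3-transitive and $X$ has zero row and column sums, expansion gives
$$\mathbb E_Gf^2=\frac w{n-1},\qquad \mathbb E_Gf^3=\Big(\frac1n+\frac3{n(n-1)}+\frac4{n(n-1)(n-2)}\Big)\sum_{i,j}X_{ij}^3 .$$
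The first identity implies $w^2/n\le w/(n-1)$, so $w\le2$. The second then gives $\mathbb E_Gf^3=o(1/n)$.

For $z\ge-1$, we have $z^2+z^3\ge z_+^2+z_+^3$, where $z_+=\max(z,0)$. The right side is convex and nonnegative, so Jensen's inequality on $B$ yields
$$w^2+w^3\le n\,\mathbb E_G(f^2+f^3)=w+o(1).$$
Thus $w\le2/3$ for large $n$.

For random $a,b\in B$, the expected number of fixed points of $a^{-1}b$ is $\sum M_{ij}^2=1+w\le5/3$. So, with probability at least $1/6$, the element $a^{-1}b$ has at most one fixed point. Exactly $q^2-1$ elements of $G$ have one fixed point, and $B^{-1}B$ contains $O(m)$ derangements. By Cauchy–Schwarz, $a^{-1}b=a'^{-1}b'$ has $\Omega(m^3)$ solutions in $B$.

Take $\Lambda$ and $y$ from (F3). Some $B'\subseteq B\cap\Lambda y$ of size $\Omega(q^2)$ lies in one coset of $\mathrm{PSL}(2,q)$. Then $Y=B'B'^{-1}\subseteq\Lambda^2\cap\mathrm{PSL}(2,q)$ satisfies $|Y|=\Omega(q^2)$ and $|Y^3|=O(q^2)$. By (F4), $Y$ generates a proper subgroup, and this subgroup fixes a point $k$. Hence $b^{-1}(k)$ is the same for all $b\in B'$. So $B'$ lies in a star, a contradiction. ∎

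## 4. Structure of a counterexample

Fix $t\ge1$. Put $\beta=1+\delta-\varepsilon$ if $t=1$, and $\beta=\binom{t+1}2$ if $t\geq 2$.

**Proposition 6.** *For large $n$, if $\ell(D)\le\beta\mathbf d_G$ and $\alpha(D)>tm$, then $D\supseteq D[I]$ for some $I$ of size $t+1$.*

This gives Theorem 2. It also gives Theorem 1(a). Indeed, the case $t=1$ handles sets $D$ containing no canonical set. The case $t=2$ gives $\alpha(D)\le2m$, because by (2) a set $D[I]$ with $|I|=3$ has $(3-o(1))\mathbf d_G$ labels.

Suppose Proposition 6 fails along a sequence of groups in one family, with $n\to\infty$. For each counterexample $D$, choose $A$ with
$$|A|=tm+1,\qquad A^{-1}A\cap\mathrm{Der}\subseteq D.$$
We freely relabel points and pass to subsequences.

By Lemma 5, some star $G_{1\to k}$ contains at least $cm$ elements of $A$, for a fixed $c>0$. Put
$$T_i=G_{i\to k},\qquad A_i=A\cap T_i,\qquad x_i=|A_i|/m.$$
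The stars $T_i$ partition $G$. We use two observations repeatedly, for $i\ne j$.

**(O1)** If $g\in A_j$, then $y_{ij}\ge|N(g)\cap A_i|/(\delta m)$. This is because $g^{-1}(N(g)\cap A_i)\subseteq D\cap G_{i\to j}$.

**(O2)** If $d\in D_{i\to j}\setminus D$, then the pairs $\{b,bd\}$ with $b\in T_j$ partition $T_i\cup T_j$, and $A$ contains at most one element of each. In particular, $|A_i|+|A_j|\le m$.

**Lemma 7.** *All but $o(m)$ elements of $A$ lie in a bounded number of the stars $T_i$.*

*Proof.* Call $g\notin T_1$ *poor* if $|N(g)\cap A_1|<\delta|A_1|/2$. Fix an integer $s>4/(c\delta^2)$, and suppose that $s$ poor elements pairwise agree in at most $\sqrt n$ points. Let $Z(a)$ count those adjacent to $a$. Lemma 4 gives
$$\mathbb E_{a\in T_1}(Z(a)-\delta s)^2\le s+o(1).$$
But the mean of $Z$ on $A_1$ is less than $\delta s/2$, so this expectation is at least $c\delta^2s^2/4$. This is impossible for large $n$.

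Taking a maximal such family, we find that every poor element agrees in more than $\sqrt n$ points with one of at most $s$ fixed elements. For each fixed element, the number of possibilities is $1$ in the projective case, and at most $n!/\lceil\sqrt n\rceil!$ otherwise. So there are $o(m)$ poor elements.

If $j\ne1$ and $A_j$ contains an element that is not poor, then (O1) gives $y_{1j}\ge c/2$. By (2), there are boundedly many such $j$. ∎

From now on, whenever finitely many points have been named, we pass to a subsequence on which their $x_i$ and $y_{ij}$ converge. **The symbols $x_i,y_{ij}$ now denote these limits.** By Lemma 7 there is a fixed $r\ge t$ such that, after relabelling,
$$x_1,\dots,x_r>0,\qquad x_1+\dots+x_r=t .$$
For any finite set of named points, (2) becomes
$$\sum_{i<j}y_{ij}\le\beta. \tag{4}$$
By (O1) and Lemma 4(a), for $i\neq j$,
$$x_i=1\text{ and }A_j\ne\emptyset\quad\Longrightarrow\quad y_{ij}=1. \tag{5}$$

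Let $H=G_k$. Choose $u_i\in T_i$ and put $B_i=A_iu_i^{-1}\subseteq H$. For distinct $i,j\le r$, define
$$R_{ij}(h)=\frac{|B_i\cap B_jh|}{m},\qquad W_{ij}=\{h\in H:R_{ij}(h)\le2n^{-1/4}\}.$$
Note that $W_{ji}=W_{ij}^{-1}$.

**Lemma 8.** *We have $|W_{ij}|\ge(1-y_{ij}-o(1))m$ and $y_{ij}\ge\max(x_i,x_j)$.*

*Proof.* The function $R=R_{ij}$ is a normalised convolution of two indicator functions on $H$. Let $\bar R$ be its average on cosets of $U$. The Fourier expansion of $R-\bar R$ involves only representations nontrivial on $U$. By (1) and Plancherel, the Fourier coefficient of an indicator function at such a representation has operator norm at most $(n-2)^{-1/2}$. Hence
$$\mathbb E_H(R-\bar R)^2\le1/(n-2).$$
In particular, $|R-\bar R|\le n^{-1/4}$ outside a set of size $o(m)$.

There are $(\delta(1-y_{ij})+o(1))m$ elements $h\in H$ with $u_j^{-1}hu_i\in\mathrm{Der}\setminus D$. Each has $R(h)=0$, since otherwise $u_j^{-1}hu_i\in A_j^{-1}A_i$. So all but $o(m)$ of them lie in $U$-cosets on which $\bar R\le n^{-1/4}$.

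By Lemma 4(a), in each $U$-coset a proportion $\delta+o(1)$ of the elements $h$ make $u_j^{-1}hu_i$ a derangement. The cosets with $\bar R\le n^{-1/4}$ therefore have total size at least $(1-y_{ij}-o(1))m$. All but $o(m)$ of their elements lie in $W_{ij}$. This proves the first claim.

The mean of $R$ tends to $x_ix_j$, and $R\le\min(x_i,x_j)+o(1)$ everywhere. The first claim thus gives $x_ix_j\le y_{ij}\min(x_i,x_j)$, which proves the second. ∎

Summing over pairs, we get
$$\sum_{i<j\le r}y_{ij}\ge\sum_{i<j\le r}\max(x_i,x_j)\ge\frac{(r-1)t}2. \tag{6}$$

For $J\subseteq\{1,\dots,r\}$, call $(h_i)\in H^J$ *good* if $h_jh_i^{-1}\in W_{ij}$ for all distinct $i,j\in J$.

**Lemma 9.** *Suppose $\sum_{i\in J}x_i=1$ and the proportion of good tuples is bounded away from zero. Then $H$ has a normal subgroup $K\supseteq U$ of bounded index such that each $B_i$, $i\in J$, has density $o(1)$ or $1-o(1)$ in every $K$-coset. Moreover, if $j>r$ and $A_j\ne\emptyset$, then*
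$$\sum_{i\in J}y_{ij}\ge1 .$$

*Proof.* For a good tuple, the sets $B_ih_i$ have pairwise intersections of size $o(m)$, and their sizes sum to $(1+o(1))m$. So they partition $H$ up to $o(m)$ elements, uniformly over good tuples.

Suppose the proportion of good tuples is at least $\gamma>0$, and fix $i\in J$. We can fix the other coordinates so that the set $V$ of good choices for $h_i$ has size at least $\gamma m$. The sets $B_ih$, $h\in V$, then differ from one another in $o(m)$ elements. Hence
$$|B_iv\,\triangle\, B_i|=o(m) \tag{7}$$
uniformly for $v\in VV^{-1}$.

The subgroup $K_i=\langle VV^{-1}\rangle$ has index at most $1/\gamma$. Each of its elements is a product of at most $3/\gamma$ elements of $VV^{-1}$. Indeed, along a geodesic in the corresponding Cayley graph, the closed neighbourhoods of every third vertex are disjoint, and each has size at least $\gamma m$. By the triangle inequality, (7) holds uniformly on $K_i$.

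Put $K=\bigcap_{i\in J}K_i$. It has bounded index, so (1) shows that $U$ acts trivially in the permutation representation on $H/K$. Thus $U\le K$, and $K$ is normal because $H/U$ is abelian.

Let $p_C$ be the density of $B_i$ in the coset $C$. Averaging (7) over $K$ gives
$$\sum_C2p_C(1-p_C)|K|=o(m).$$
This proves the first assertion.

Finally, let $g\in A_j$ with $j>r$. Up to $o(m)$ elements, $A_i$ is a union of cells. Lemma 4(a) gives $|N(g)\cap A_i|=(\delta x_i+o(1))m$, so $y_{ij}\ge x_i$ by (O1). Now sum over $i\in J$. ∎

By Lemma 8, the hypotheses of Lemma 9 hold for $J=\{i,j\}$ whenever $x_i+x_j=1$ and $y_{ij}<1$.

## 5. Proof of Proposition 6

We obtain a contradiction for each value of $r$.

**Case 1: $r=t$.** Here $x_1=\dots=x_t=1$. If $A$ meets two further stars $T_j$, then (5) gives
$$\sum y_{ij}\ge\binom t2+2t>\beta,$$
contradicting (4). So we may assume $A\subseteq T_1\cup\dots\cup T_{t+1}$. As $|A|>tm$, any two of these stars together contain more than $m$ elements of $A$. By (O2), $D\supseteq D[\{1,\dots,t+1\}]$, contrary to assumption.

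**Case 2: $t\ge2$ and $r=t+1$.** Since $D$ is a counterexample, we may assume $D_{1\to2}\not\subseteq D$. By (O2), $|A_1|+|A_2|\le m$. It follows that $x_1+x_2=1$ and $x_3=\dots=x_r=1$. It also follows that $A$ meets a further star $T_{r+1}$.

Lemma 8 gives $y_{12}\ge1/2$. By (5), all other $y_{ij}$ with $i<j\le r$ equal $1$, as does $y_{3,r+1}$. The total is at least $\beta+1/2$, contradicting (4).

**Case 3: $t\ge2$ and $r\ge t+2$.** By (4), we must have $r=t+2$ and equality throughout (6). Hence $x_i=y_{ij}=t/(t+2)<1$ for all distinct $i,j\le r$.

Now (O2) gives $|A_i|+|A_j|\le m$ for all these pairs. This forces $t=2$, $r=4$ and $x_i=1/2$, and it shows that $A$ meets a fifth star $T_5$. Lemma 9 with $J=\{1,2\}$ gives $y_{15}+y_{25}\ge1$, contradicting (4).

In the remaining cases $t=1$, so $\beta<1+\delta\le3/2$. By (4) and (6), $r\le3$.

**Case 4: $t=1$ and $r=2$.** Choose $d\in D_{1\to2}\setminus D$. By (O2), there is an element $g\in A$ in a third star $T_3$.

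If $y_{12}<1$, then Lemmas 8 and 9 give $y_{12}+y_{13}+y_{23}\ge\frac12+1$, contradicting (4). So $y_{12}=1$.

The elements $g$ and $gd^{-1}$ lie outside $T_2$ and agree nowhere. By Lemma 4(b), there are $(\delta^2+o(1))m$ elements $b\in T_2$ for which both $b$ and $bd$ are adjacent to $g$. Since $x_1+x_2=1$, (O2) shows that $A$ meets all but $o(m)$ of the pairs $\{b,bd\}$. Thus $g$ has at least $(\delta^2-o(1))m$ neighbours in $A_1\cup A_2$.

By (O1), $y_{13}+y_{23}\ge\delta$. The total is at least $1+\delta$, contradicting (4).

**Case 5: $t=1$ and $r=3$.** By Lemma 8, any two of $y_{12},y_{13},y_{23}$ have sum at least $1/2$. All three have sum less than $3/2$. Hence
$$\text{the three numbers }1-y_{ij}\text{ are positive and have sum greater than }3/2. \tag{8}$$

We use a simple triangle count. Consider a tripartite graph with equal parts whose three bipartite graphs are regular, with densities $p_1\ge p_2\ge p_3$. Counting common neighbours of the edges of the sparsest one shows that at least a proportion $p_3(p_1+p_2-1)$ of the transversal triples are triangles. By (8), this proportion is bounded away from zero if the densities are at least $1-y_{ij}-o(1)$.

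Apply this to three copies of $H$, joining $h_i$ to $h_j$ when $h_jh_i^{-1}\in W_{ij}$. By Lemma 8, a positive proportion of triples are good. So Lemma 9 applies with $J=\{1,2,3\}$. If $A$ met a fourth star, then Lemma 9 and (6) would give $\sum y_{ij}\ge2$. Therefore
$$|B_1|+|B_2|+|B_3|=m+1 .$$

Let $K$ be as in Lemma 9 and put $Q=H/K$. Call a coset *full* for $B_i$ if $B_i$ has density $1-o(1)$ in it. Let $S_{ij}\subseteq Q$ consist of the cosets $C'^{-1}C$ such that $C$ meets $B_i$, $C'$ meets $B_j$, and at least one of the two is full for its set. Then $S_{ji}=S_{ij}^{-1}$.

The set $B_j^{-1}B_i$ contains all but $o(m)$ elements of each coset in $S_{ij}$. By Lemma 4(a), a proportion $\delta+o(1)$ of these elements $h$ make $u_j^{-1}hu_i$ a derangement, and this derangement lies in $D$. Hence
$$|S_{ij}|/|Q|\le y_{ij}+o(1).$$
The triangle count, now applied to three copies of $Q$, gives $z_1,z_2,z_3\in Q$ with $z_j^{-1}z_i\notin S_{ij}$ for all $i\ne j$.

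On the other hand,
$$\sum_{z\in Q}\sum_{i=1}^3|B_i\cap zz_i|=m+1>|Q||K| .$$
For some $z$ the inner sum exceeds $|K|$. Then at least two of its three intersections are nonempty, and at least one of the cosets $zz_i$ is full for $B_i$. So $z_j^{-1}z_i\in S_{ij}$ for some $i\ne j$, a contradiction.

This proves Proposition 6, and with it Theorems 1(a) and 2. ∎

## 6. Constructions

### Proof of Theorem 1(b)

Fix $k$, put $T_i=G_{i\to k}$, and choose $g\in T_3$. Choose $d\in D_{1\to2}$ lying in no other star $G_{i\to j}$ with $i,j\in\{1,2,3\}$. This is possible because distinct stars share $o(m)$ elements.

From each pair $\{b,bd\}$ with $b\in T_2$, select one element, choosing one not adjacent to $g$ whenever possible. Let $A$ consist of the selected elements and $g$, and put $D=A^{-1}A\cap\mathrm{Der}$. Then $\alpha(D)\ge|A|=m+1$.

Labels arising between selected elements lie in $D[\{1,2\}]$. By Lemma 4(b), applied to $g$ and $gd^{-1}$, only $(\delta^2+o(1))m$ selected elements are adjacent to $g$. Therefore
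$$\ell(D)\le\mathbf d_G+(\delta^2+o(1))m=(1+\delta+o(1))\mathbf d_G .$$

By the choice of $d$, an equation $d=b^{-1}a$ with $a,b\in A$ would force $b\in T_2$ and $a=bd$. We selected only one element of that pair, so $d\notin D$. Hence $D\not\supseteq D[\{1,2\}]$.

Every other canonical set has $(\delta-o(1))m$ labels outside $D[\{1,2\}]$, whereas $D$ has at most $(\delta^2+o(1))m$ such labels. So $D$ contains no canonical set. ∎

### Proof of Theorem 3

For $q=2$ there is only one label. It is canonical, and the full graph consists of two triangles, so $G$ is strict EKR robust.

For each $q\ge3$ we construct a set $D$ with $\alpha(D)>m$ that contains no $D_{i\to j}$ with $i\ne j$. Let $c\in G$ be a cycle of length $n=q+1$.

**Odd $q$.** The cycle $c$ is an odd permutation. Let $D$ be the set of even derangements in $G$. The even elements of $G$ form an independent set of size $|G|/2>m$. By 2-transitivity, every $D_{i\to j}$ contains a conjugate of $c$, and this conjugate is not in $D$.

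**Even $q\ge8$.** Let $H$ be a point stabiliser, and put
$$A=(H\setminus\{1\})\cup\{c,c^{-1}\},\qquad D=A^{-1}A\cap\mathrm{Der}.$$
Then $\alpha(D)\ge m+1$. Since $H\cap\langle c\rangle=\{1\}$, we have $D\cap\langle c\rangle=\{c^{\pm2}\}$, so $c^{\pm1}\notin D$.

Apart from $c^{\pm2}$, the set $D$ lies in the four stars $Hc^{\pm1}$ and $c^{\pm1}H$. Each of these contains $c$ or $c^{-1}$, and hence a derangement outside $D$.

Any other star $G_{i\to j}$ meets each of these four in $0$ or $q-1$ elements. In the latter case, 3-transitivity shows that one of those elements has a fixed point. Thus
$$|D\cap G_{i\to j}|\le4(q-2)+2<q(q-1)/2=|D_{i\to j}| .$$

**$q=4$.** Here $G=\mathrm{Alt}(5)$. Put
$$x=(1\,2\,3\,4\,5),\qquad y=(1\,4\,2\,3\,5),\qquad z=(1\,4\,5\,2\,3).$$
Let $S=\{x^{\pm1},y^{\pm1},z^{\pm1}\}$ and $D=\mathrm{Der}\setminus S$. Every pair of points is consecutive in one of these three cycles, so $D$ contains no $D_{i\to j}$.

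The only element of $S$ sending $1$ to $2$ is $x$, and the only one sending $4$ to $2$ is $y$. So, in $\mathrm{Cay}(G,S)$, the only neighbour of $x$ or $y$ in the stabiliser $G_2$ is the identity. Also, $x$ and $y$ agree at the point $2$. Hence $(G_2\setminus\{1\})\cup\{x,y\}$ is an independent set of size $13>12=m$. ∎
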